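\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{len}}

\title{Small unique range sets ignoring multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article constructs a set $S\subset\CC$ of 12 points such that every nonconstant meromorphic function $f$ on $\CC$ is determined by the set $f^{-1}(S)$, without multiplicities. The smallest such set known to us in the literature has 15 points. For entire functions the construction needs 8 points. Our sets consist of pairs of very close points, and they fill open subsets of the configuration space. The least possible cardinalities are not determined.
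\end{abstract}

\section{Introduction}

Two meromorphic functions $f,g$ on $\CC$ share a finite set $S\subset\CC$ {\em ignoring multiplicities} if
\begin{equation}\label{share}
f^{-1}(S)=g^{-1}(S)
\end{equation}
as subsets of $\CC$. For example, $e^z$ and $e^{-z}$ share $\{1,-1,2,1/2\}$. The set $S$ is a {\em reduced unique range set} for meromorphic (or entire) functions if (\ref{share}) implies $f=g$ for all nonconstant meromorphic (or entire) $f,g$.

The problem of finding small finite sets that determine a function goes back to Gross \cite{gross}. If (\ref{share}) is required to hold with multiplicities, 7 points suffice for entire functions by Yi \cite{yi95}, and 11 points suffice for meromorphic functions by Frank and Reinders \cite{fr}. At least 5 points are necessary \cite{liyang}. Without multiplicities the known sets are considerably larger. Yi \cite{yi97} found reduced unique range sets with 19 points for meromorphic functions and 10 points for entire functions. The number 19 was lowered to 17 by Bartels \cite{bartels}, and to 15 by Chakraborty \cite{chak}. We know of no published example with fewer than 15 points for meromorphic functions, or with fewer than 9 points for entire functions.

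The cited examples are zero sets of polynomials with very few critical points. The proofs apply the second main theorem to an auxiliary differential expression attached to the polynomial. Our sets satisfy no algebraic condition.

\begin{theorem}\label{main}
Let $a_1,\ldots,a_k$ be distinct complex numbers. There is a constant $K$, which can be chosen locally uniformly in $(a_1,\ldots,a_k)$, with the following property. Suppose that $b_j\neq a_j$ and that the numbers $L_j=-\log|a_j-b_j|$ satisfy
\[
L_1\ge K,\qquad L_{j+1}\ge K L_j\quad(1\le j<k).
\]
Then $S=\{a_1,b_1,\ldots,a_k,b_k\}$ is a reduced unique range set
\begin{enumerate}
\item for meromorphic functions, if $k\ge6$;
\item for entire functions, if $k\ge4$.
\end{enumerate}
\end{theorem}

For instance, the twelve numbers $j$ and $j+e^{-K^j}$, $1\le j\le6$, form a reduced unique range set when $K$ is large. The theorem also shows that these sets have nonempty interior among all 12-point sets. It improves the known upper bounds, but it does not give the minimal cardinalities; see Remark \ref{limits}.

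The proof counts the points where $f=g$, as in Nevanlinna's five-value theorem. We consider the region where both functions stay away from $S$, and the holes of that region. A hole with a short boundary is of one of three kinds:
\begin{itemize}
\item Neither function covers much of the sphere in the hole. If the hole has low degree, then both functions approach the same pair $\{a_j,b_j\}$, because the $L_j$ have different orders of magnitude. The hole then contains a solution of $f=g$.
\item One of the functions covers almost the whole sphere in the hole. We say that the hole contains a {\em bubble}. Such holes use up many points of $f^{-1}(S)$.
\item Neither function has a bubble, but the degree is high. These holes use up many points as well.
\end{itemize}
Together, the holes contain more points than the first main theorem allows.

The length--area method and the counting of islands are due to Ahlfors \cite{ahlfors}. Hyperbolic geometry of degenerating configurations of points was used in value distribution by Yamanoi \cite{yamanoi}. We take from the literature only the first main theorem \cite{hayman} and standard facts on the hyperbolic metric.

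Section \ref{prelim} contains the basic estimates. Section \ref{scheme} deduces Theorem \ref{main} from two propositions on holes, which are proved in Sections \ref{nobubble}--\ref{transp}.

\section{Preliminaries}\label{prelim}

Assume throughout that $f\neq g$ are nonconstant and satisfy (\ref{share}). We treat both parts of the theorem together. Put
\[
E=\{a_1,\ldots,a_k\}\ \text{ in part 1},\qquad E=\{a_1,\ldots,a_k,\infty\}\ \text{ in part 2},
\]
and let $q=|E|$. The sets $S_j=\{a_j,b_j\}$ are called {\em pairs}. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $a_1,\ldots,a_k$, locally uniformly. Every statement about $f$ in this section holds for $g$ as well.

Let $[x,y]\le1$ be the chordal distance on $\PP^1$, and let $\omega$ be the spherical area form of total mass 1. We normalize $d^c$ by $dd^c\log|z|=\delta_0$. Define the {\em depth} of a point $x\in\PP^1$ as
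\[
\rho(x)=\sum_{c\in E}\log\frac1{[x,c]}.
\]
Then $dd^c\rho=q\,\omega$ outside $E$. Put $\mu=f^*\omega+g^*\omega$.

Let $Z=f^{-1}(S)$ and $X=\CC\setminus Z$. By Picard's theorem $X$ is hyperbolic. The symbols $\len$ and $\area$ always refer to its complete metric of curvature $-1$. Let $\lambda_0$ be the corresponding metric of $\PP^1\setminus E$. By the Schwarz lemma, $f:X\to\PP^1\setminus E$ does not increase lengths. The spherical metric is at most $C\lambda_0$, and $|d\rho|\le C(1+\rho)\lambda_0$. Hence
\begin{equation}\label{lip}
\mu(W)\le C\area W\ \text{ for } W\subset X,\qquad \log\big(1+\rho(f)\big)\ \text{ is $C$-Lipschitz on } X.
\end{equation}

For a bounded domain $H\subset\CC$ we use the following counts:
\begin{itemize}
\item $N(H)$ is the number of points of $Z\cap H$.
\item $n_f(H)$ and $n_g(H)$ count the solutions of $f\in S$ and of $g\in S$ in $H$, with multiplicities. We put $w(H)=\frac12\big(n_f(H)+n_g(H)\big)$, so that $w(H)\ge N(H)$.
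\item $n(H)$ is the number of distinct points of $H$ where $f=g$.
\end{itemize}

\begin{lemma}\label{arealem}
Let $W\subset\CC$ be compact, with piecewise smooth boundary in $X$.
\begin{enumerate}
\item If $W\subset X$, then $\area W\ge2\pi(q-2)\int_Wf^*\omega-C\len\partial W$.
\item If $\rho(f)$ exceeds a suitable constant on $W$, then $\int_Wf^*\omega\le C\len\partial W$.
\end{enumerate}
\end{lemma}
\proof Let $e^{\phi}$ be the ratio of $\lambda_0$ to the spherical metric. The area form of $\lambda_0$ equals $2\pi(q-2)\,\omega+2\pi\,dd^c(\phi-\rho)$. Near a puncture with a local parameter $\zeta$, the singular part of $\phi-\rho$ is $-\log\log|1/\zeta|$, and $d^c(\phi-\rho)$ is bounded with respect to $\lambda_0$. Part 1 follows from the Schwarz lemma and Stokes' theorem.

In part 2 the set $f(W)$ lies in a union of $q$ small discs, on which $\omega$ has a bounded primitive. \qed

\begin{lemma}\label{holes}
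Let $W\subset X$ be a compact surface with piecewise smooth boundary, possibly disconnected. There is a family ${\cal H}(W)$ of disjoint Jordan domains with these properties. Each $H\in{\cal H}(W)$ meets $Z$ and is a bounded complementary component of a component of $W$. Moreover,
\[
2\pi\,|{\cal H}(W)|\ge\area W-\len\partial W,\qquad \area(W\cap H)\le\len(\partial W\cap H).
\]
\end{lemma}
\proof Let $W_0$ be a component of $W$. Suppose that $b$ of its bounded complementary components meet $Z$, and call these its holes. We claim that
\begin{equation}\label{isop}
\area W_0\le2\pi\max(b-1,0)+\len\partial W_0.
\end{equation}
Fill in the other bounded complementary components. Then $\pi_1(W_0)$ injects into $\pi_1(X)$, and we lift $W_0$ to the corresponding covering of $X$.

If $b\ge2$, the convex core of that covering has area $2\pi(b-1)$. Let $\sigma$ be the distance from the core. Outside the core, the vector field $\tanh\sigma\,\nabla\sigma$ has divergence 1 and norm at most 1, and it vanishes on the boundary of the core. So the part of $W_0$ outside the core has area at most $\len\partial W_0$. If $b\le1$, the covering is a disc, an annulus or a punctured disc, and it carries a field of divergence 1 and norm at most 1 everywhere. This proves (\ref{isop}).

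Call $W_0$ branched if $b\ge2$. Let ${\cal H}(W)$ consist of those holes of branched components that contain no branched component. The branched components form a forest under nesting, so $|{\cal H}(W)|\ge\sum(b-1)$, summed over them. Both inequalities now follow from (\ref{isop}). \qed

We fix a small constant $\delta>0$, depending only on the points $a_j$. A Jordan curve in $X$ is {\em short} if its length is at most $\delta$.

\begin{lemma}\label{short}
Let $H$ be a Jordan domain with a short, piecewise smooth boundary.
\begin{enumerate}
\item The curve $f(\partial H)$ lies in a closed spherical disc $\Delta$ of radius $C\delta$. All values outside $\Delta$ are taken by $f$ in $H$ the same number $u_f(H)$ of times, and
$\int_Hf^*\omega=u_f(H)+O(\len\partial H)$.
\item If $u_f(H)>0$, then at least $q-1$ pairs lie outside $\Delta$.
\item Suppose that $t\ge1$, that $L_1$ is large compared with $t$, and that $\rho(f)\le2t$ at some point of $\partial H$. Then $\rho(f)\le5t$ on $\partial H$, and $f$ takes $a_j$ and $b_j$ equally often in $H$, for each $j$. In particular, $N(H)\ge2$ if $H$ meets $Z$.
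\end{enumerate}
\end{lemma}
\proof Part 1 follows from the argument principle and Stokes' theorem. The disc $\Delta$ meets at most one pair. If $f$ is entire and $u_f(H)>0$, then $\Delta$ contains $\infty$ and meets no pair. This gives part 2.

The bound in part 3 follows from (\ref{lip}). It shows that $f(\partial H)$ misses the segments $[a_j,b_j]$, so the argument principle applies. \qed

We write $u(H)=u_f(H)+u_g(H)$. The next lemma is a count with the Riemann--Hurwitz formula.

\begin{lemma}\label{solitary}
Let $F$ be a proper holomorphic map of degree $\kappa$ from a simply connected domain onto a disc. Let $U,U'$ be disjoint open discs in the target. Then $F^{-1}(U\cup U')$ has at least $\kappa+1$ components, and one of them has degree $1$.
\end{lemma}
\proof The components are simply connected, and their degrees add up to $2\kappa$. A component of degree $d$ contains $d-1$ critical points, while $F$ has $\kappa-1$ critical points in all. \qed

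Let $D_r=\{|z|<r\}$ and $\ell(r)=\len\partial D_r$. Put $T(r)=\int_1^r\mu(D_x)\,dx/x$. Up to a bounded term, this is the sum of the characteristics of $f$ and $g$. The first main theorem gives
\begin{equation}\label{fmt}
\int_1^rw(D_x)\frac{dx}x\le k\,T(r)+\text{const},\qquad
\int_1^rn(D_x)\frac{dx}x\le T(r)+\text{const}.
\end{equation}
The second inequality is where $f\neq g$ is used. Apply (\ref{isop}) to $\overline{D_r}$ with shrinking discs about the points of $Z$ removed. We get
\begin{equation}\label{totalarea}
B(r):=\area(D_r\setminus Z)\le2\pi\,w(D_r)+\ell(r).
\end{equation}

\begin{lemma}\label{length}
We have $\int_1^r\ell(x)\,dx/x=o(T(r))$ along a sequence $r\to\infty$.
\end{lemma}
\proof Let $I(r)$ be this integral, and let $\widehat B(r)=\int_1^rB(x)\,dx/x$. By the Cauchy--Schwarz inequality, $\ell(x)^2\le2\pi xB'(x)$ almost everywhere. A second application of that inequality gives
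\[
I(r)^2\le2\pi\,\widehat B(r)\,\log\big(B(r)/B(1)\big).
\]
Outside a set of finite logarithmic measure we have $B=r\widehat B'\le\widehat B^2$, and there $I=o(\widehat B)$. By (\ref{fmt}) and (\ref{totalarea}), $\widehat B\le2\pi kT+I+\text{const}$. \qed

\section{The counting scheme}\label{scheme}

Fix a small $\eta>0$. Put $J=\lceil1/\eta\rceil$, choose a large $t_1\ge\eta^{-2}$, and let $t_{i+1}=t_i^2$ for $i\le J$. We take $K$ large compared with $t_{J+1}$. The number $\eta$ will depend only on the points $a_j$, so the same will be true of $K$.

Let $D=D_r$ be any disc whose boundary misses $Z$. Abbreviate
\[
A=\mu(D),\qquad w=w(D),\qquad n=n(D),\qquad \ell=\ell(r).
\]
We write $P\preceq Q$ if
\[
P\le Q+C\eta\,(A+w)+C_\eta\,\ell,
\]
where $C_\eta$ may depend on $\eta$ but not on $r$. The proof has five steps.

\medskip\noindent
{\bf 1. Choice of levels.} Consider the nonnegative functions
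\[
h=\rho(f)+\rho(g),\qquad \psi=\log\frac1{[f,g]},\qquad v=h+\psi.
\]
By the pigeonhole principle, some $t\in\{t_1,\ldots,t_J\}$ satisfies
\begin{equation}\label{gap}
\mu\big(D\cap\{t<h\le t^2\}\big)+\mu\big(D\cap\{t<v\le t^2\}\big)\le2\eta A.
\end{equation}

For $\tau\in[t,2t]$, Stokes' theorem and (\ref{lip}) show that the flux of $\rho(f)$ across $D\cap\{\rho(f)=\tau\}$ is at most $qA+Ct\ell$. So the Dirichlet integral of $\rho(f)$ over $D\cap\{t<\rho(f)<2t\}$ is at most $Ct(A+t\ell)$. By the coarea formula, the Cauchy--Schwarz inequality and (\ref{totalarea}), the mean length of these level curves is at most
\[
C\sqrt{(w+\ell)(A+t\ell)/t}\ \preceq\ 0.
\]
The same holds for $g$.

We can therefore choose $\tau_f,\tau_g\in[t,2t]$ so that the curves $\{\rho(f)=\tau_f\}$, $\{\rho(g)=\tau_g\}$ and $\partial D$ are smooth and in general position, and their total length $\Lambda$ in $\overline D$ satisfies $\Lambda\preceq0$. We call the first two the {\em level curves}. Put
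\[
M_f=\overline D\cap\{\rho(f)\le\tau_f\},\quad M_g=\overline D\cap\{\rho(g)\le\tau_g\},\quad
M=M_f\cap M_g,\quad m=\mu(M).
\]
The sets $M_f,M_g$ miss $Z$, because $L_1$ is large.

\medskip\noindent
{\bf 2. The holes of $M$.} Call $H\in{\cal H}(M)$ {\em good} if the level curves have total length at most $\delta$ in $\overline H$. At most $\Lambda/\delta$ holes are not good. Averaging Lemma \ref{arealem} over $f$ and $g$ gives $\area M\succeq\pi(q-2)m$. By Lemma \ref{holes}, the number $\nu$ of good holes satisfies
\begin{equation}\label{number}
2\nu\succeq(q-2)\,m.
\end{equation}
By (\ref{lip}) and Lemma \ref{holes}, the good holes together contain only $O(\Lambda)$ of the mass $\mu(M)$. Hence Lemma \ref{short} gives
\begin{equation}\label{sumu}
\sum_{H\text{ good}}u(H)\preceq A-m.
\end{equation}

Define the {\em excess} of a good hole by
\[
e(H)=\begin{cases}w(H)-2-2(q-2)\,u(H)&\text{if }u(H)\le2,\\ 0&\text{if }u(H)\ge3.\end{cases}
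\]
Call a good hole {\em transposing} if $u(H)=0$, $w(H)=2$, and $Z\cap H=\{x,y\}$ with
\[
f(x)=g(y)=a_i,\qquad f(y)=g(x)=b_i
\]
for some $i$. Put $s(H)=1$ for transposing holes, and $s(H)=0$ for the others.

\begin{proposition}\label{holeineq}
Every good hole satisfies $e(H)\ge0$ and
\[
n(H)+s(H)+\tfrac23\big(e(H)+u(H)\big)\ge2.
\]
\end{proposition}

\begin{proposition}\label{transineq}
The number $s$ of transposing holes satisfies $s\preceq m$.
\end{proposition}

\noindent
{\bf 3. Counting the points of $Z$.} Let ${\cal R}$ be the family of good holes with $u(H)\le2$. Remove them from $M_f\cup M_g$, and call the remaining surface $W$.

Apply part 1 of Lemma \ref{arealem} to three parts of $W$. We use $f$ on $W\setminus M_g$, $g$ on $W\setminus M_f$, and the average on $W\cap M$. By part 2 of that lemma, $f^*\omega$ has mass $O(\Lambda)$ on $D\setminus M_f$, and similarly for $g$. Therefore
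\[
\frac{\area W}{2\pi}\succeq(q-2)\Big(A-\frac m2-\sum_{H\in{\cal R}}u(H)\Big).
\]
By Lemma \ref{holes}, the same lower bound holds for the number $\nu'$ of those $H'\in{\cal H}(W)$ that have a short boundary.

By part 3 of Lemma \ref{short}, each such $H'$ has $w(H')\ge2$, and each $H\in{\cal R}$ has $w(H)\ge2$. A hole $H\in{\cal R}$ misses $W$, so it lies inside a given $H'$ or is disjoint from it. Thus
\[
w(H')\ge2+\sum_{H\in{\cal R},\,H\subset H'}\big(w(H)-2\big).
\]
Summing, we get $w\ge2\nu'+\sum_{H\in{\cal R}}(w(H)-2)$. Consequently
\begin{equation}\label{points}
w\succeq2(q-2)A-(q-2)\,m+\sum_{H\text{ good}}e(H).
\end{equation}

\noindent
{\bf 4. Counting the solutions of $f=g$.} Sum Proposition \ref{holeineq} over the good holes. With (\ref{number}), (\ref{sumu}) and Proposition \ref{transineq}, this gives
\[
n\succeq(q-3)\,m-\frac23\Big(A-m+\sum e(H)\Big).
\]
Eliminating $\sum e(H)$ by (\ref{points}), we obtain
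\[
n\succeq\frac{q-3}3\,m+\frac23(2q-5)A-\frac23\,w.
\]
Since $e(H)\ge0$, inequality (\ref{points}) also gives $m\succeq2A-w/(q-2)$. Hence
\begin{equation}\label{key}
n+\alpha\,w\succeq\beta A,\qquad\text{where}\quad\alpha=1-\frac1{3(q-2)},\quad\beta=2q-\frac{16}3.
\end{equation}

\noindent
{\bf 5. Integration.} Inequality (\ref{key}) holds for almost every $r$, with constants independent of $r$. Integrate it against $dr/r$, and apply (\ref{fmt}) and Lemma \ref{length}. Since $T(r)\to\infty$, we find that
\[
\beta-1-k\alpha\le C\eta.
\]
The left-hand side equals
\[
k-\frac{19}3+\frac k{3(k-2)}\ \text{ in part 1},\qquad
k-\frac{13}3+\frac k{3(k-1)}\ \text{ in part 2}.
\]
It is positive for $k\ge6$ and for $k\ge4$, respectively; the first values are $1/6$ and $1/9$. For small $\eta$ this is a contradiction. So Theorem \ref{main} follows from the two propositions.

\section{Holes without bubbles}\label{nobubble}

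Let $H$ be a good hole, and let $G(z,y)$ be its Green function, with the singularity $-\log|z-y|$. Since $\partial H\subset M$, part 3 of Lemma \ref{short} applies to both $f$ and $g$.

Suppose that $u_f(H)=0$. Then $f(H)$ lies in a small disc, which contains exactly one pair $S_i$. For $a\in S_i$ we have $\log|f-a|=O(t)$ on $\partial H$. Therefore
\begin{equation}\label{green}
\log|f(z)-a|=-\sum_{y\in H,\ f(y)=a}G(z,y)+O(t)\qquad(z\in H),
\end{equation}
where the points $y$ are repeated according to multiplicity. If $f(z)$ is the other point of $S_i$, this becomes
\begin{equation}\label{greenL}
\sum_{y\in H,\ f(y)=a}G(z,y)=L_i+O(t).
\end{equation}

We now prove Proposition \ref{holeineq} when $u(H)=0$. In this case $e(H)=w(H)-2\ge0$, and there is nothing more to prove if $w(H)\ge5$. Assume $w(H)\le4$. Let $S_i$ and $S_j$ be the pairs taken by $f$ and by $g$ in $H$. Suppose that $f$ takes each value of $S_i$ exactly $\kappa_f$ times, and that $g$ takes each value of $S_j$ exactly $\kappa_g$ times. Then $\kappa_f+\kappa_g=w(H)$ and $1\le\kappa_f,\kappa_g\le3$.

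The components of $\{|f-a_i|<2e^{-L_i}\}$ in $H$ are relatively compact, and they are simply connected by the maximum principle. So Lemma \ref{solitary} applies to them, with the discs of radius $e^{-L_i}/2$ about $a_i$ and $b_i$. The same is true for $g$.

\begin{lemma}\label{same}
We have $i=j$ and $n(H)\ge1$.
\end{lemma}
\proof Suppose that $i\neq j$, say $i<j$. By Lemma \ref{solitary} there is a point $z\in Z\cap H$, with $f(z)=a$ say, whose component of $\{|f-a|<e^{-L_i}/2\}$ has degree 1. This component contains no other point of $Z$.

By (\ref{greenL}) for $g$, there is a point $y\neq z$ of $Z\cap H$ with $G(z,y)\ge L_j/4$. The set $\{G(\cdot,z)\ge L_j/4\}$ is connected and contains $z$ and $y$. On it, (\ref{green}) gives
\[
\log|f-a|\le-L_j/4+O(t)<-L_i-\log2.
\]
So $y$ belongs to the same component as $z$, a contradiction. Thus $i=j$.

Suppose now that $n(H)=0$. Then $\Phi=-\log(f-g)$ is holomorphic in $H$, with positive real part. By (\ref{greenL}) there are $z,y\in H$ with $f(z)=b_i$, $f(y)=a_i$ and $G(z,y)\ge L_i/4$. Necessarily $g(z)=a_i$ and $g(y)=b_i$. So $f-g$ has opposite values at $z$ and $y$, and $|\Phi(y)-\Phi(z)|\ge\pi$.

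On the other hand, ${\rm Re}\,\Phi(z)=L_i$, and the pseudo-hyperbolic distance between $z$ and $y$ in $H$ is at most $e^{-L_i/4}$. The Schwarz lemma for the right half-plane gives $|\Phi(y)-\Phi(z)|=O(L_ie^{-L_i/4})$. This is a contradiction. \qed

Three cases remain.
\begin{itemize}
\item $w(H)=4$. Then $n(H)+\frac23e(H)\ge1+\frac43$.
\item $w(H)=3$. One function takes each value of its pair once, so $N(H)=2$. The other takes each value twice, so $N(H)\ge3$ by Lemma \ref{solitary}. This case does not occur.
\item $w(H)=2$. Either $f=g$ at both points of $Z\cap H$, or $H$ is transposing. In both situations $n(H)+s(H)\ge2$.
\end{itemize}

\section{Holes with bubbles}\label{bubble}

Here we prove Proposition \ref{holeineq} when $u(H)\ge1$. It is trivial for $u(H)\ge3$. For $u(H)=1$ and $u(H)=2$ it suffices to show $e(H)\ge2$ and $e(H)\ge1$, respectively. These inequalities are the two lemmas below.

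\begin{lemma}
If $u(H)=1$, then $w(H)\ge2q$.
\end{lemma}
\proof We may assume $u_f(H)=1$ and $u_g(H)=0$. Suppose that $w(H)<2q$, so that $N(H)<2q$. By Lemma \ref{short}, $f$ then takes the values of exactly $q-1$ pairs in $H$, each value once, and it omits the remaining point $c$ of $E$.

Let $a$ be one of these values, and let $z_a$ be its preimage. The function $\log\big([f,c]/[f,a]\big)$ is harmonic in $H$ apart from a simple logarithmic pole at $z_a$, and it is $O(t)$ on $\partial H$. Hence it equals $G(\cdot,z_a)+O(t)$. For $a'\neq a$ we get
\[
G(z_{a'},z_a)=\begin{cases}L_l+O(t)&\text{if }\{a,a'\}=S_l,\\ O(t)&\text{if $a,a'$ belong to different pairs.}\end{cases}
\]

Let $S_j$ be the pair taken by $g$. Among the $q-1$ pairs taken by $f$, choose $S_l$ with $l\neq j$. Apply (\ref{greenL}) to $g$ at the point $z_{a_l}$. The sum has fewer than $2q$ terms, so
\[
L_j=p\,L_l+O(t)
\]
for an integer $p$ with $0\le p<2q$. This is impossible for large $K$, whether $l<j$ or $l>j$. \qed

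\begin{lemma}
If $u(H)=2$, then $w(H)\ge4q-5$.
\end{lemma}
\proof Suppose first that one function accounts for both bubbles, say $u_f(H)=2$. Let $\Delta$ be the disc of Lemma \ref{short}. Then $H\cap f^{-1}(\PP^1\setminus\Delta)$ is a double covering of a disc. It is planar with at most two ends, so it has at most two critical points by the Riemann--Hurwitz formula. At least $q-1$ pairs lie outside $\Delta$. Hence
\[
n_f(H)\ge4(q-1),\qquad n_g(H)\ge N(H)\ge4(q-1)-2,
\]
which gives the claim.

Now let $u_f(H)=u_g(H)=1$. The form $f^*\omega$ has mass $O(\delta)$ on $H\cap M$, by Lemma \ref{holes} and (\ref{lip}). It also has mass $O(\delta)$ on $H\setminus M_f$, by Lemma \ref{arealem}. Each component of $H\cap(M_f\setminus M_g)$ is bounded by short curves. By Lemma \ref{short}, its mass differs from an integer by at most $C$ times the length of its boundary. So one component $B_f$ has $f^*\omega$-mass $1+O(\delta)$. Likewise, one component $B_g$ of $H\cap(M_g\setminus M_f)$ has $g^*\omega$-mass $1+O(\delta)$.

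Let $H_f$ and $H_g$ be the Jordan domains bounded by the outer boundaries of $B_f$ and $B_g$. The sets $B_f,B_g$ are connected and disjoint, and they cannot surround each other. So we may assume that $H_f$ misses $B_g$. Then $u_f(H_f)=1$ and $u_g(H_f)=0$.

It follows that $H_f$ contains at least $2(q-1)$ points of $Z$, and that $g$ maps all of them into a single pair $S_j$. Since $u_g(H)=1$, there are $q-1$ pairs whose values $g$ takes exactly once in $H$. The pair $S_j$ is not among them. They contribute $2(q-1)$ further points of $Z$, so $w(H)\ge N(H)\ge4(q-1)$. \qed

\section{Transposing holes}\label{transp}

It remains to prove Proposition \ref{transineq}. We use Green's formula on a region where $f$ and $g$ are away from $S$ and also away from each other.

Choose $\tau\in[t^2/2,t^2]$ so that $\Gamma=D\cap\{v=\tau\}$ is smooth and transversal to $\partial D$. Let $R=D\cap\{v<\tau\}$. On $R$ we have $dd^c\psi=\mu$ and $dd^cv=(q+1)\mu$. The gradients of $\psi$ and $v$ are bounded there by a constant depending on $\eta$.

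Green's formula for the functions $\tau-v$ and $\psi$ gives
\[
\int_\Gamma\psi\,d^cv\ \le\ \int_R(\tau-v)\,\mu+(q+1)\int_R\psi\,\mu+C_\eta\ell.
\]
Here $\Gamma$ is oriented as part of $\partial R$, so the integrand on the left is nonnegative. Note that $D\cap\{h\le t\}\subset M$, that $h\le v$ and that $\psi\le v$. By (\ref{gap}) we get
\[
\mu(R)\le m+2\eta A,\qquad \int_R\psi\,\mu\le tA+2\eta\tau A.
\]
Since $t/\tau\le2\eta$, we conclude that
\begin{equation}\label{jensen}
\frac1\tau\int_\Gamma\psi\,d^cv\preceq m.
\end{equation}

\begin{lemma}
If $H$ is transposing, then
\[
\frac1\tau\int_{\Gamma\cap H}\psi\,d^cv\ge1-O(\eta)-O(\len\partial H).
\]
\end{lemma}
\proof Write $a=a_i$ and $b=b_i$, and let $x,y$ be as in the definition. Put $G_x=G(\cdot,x)$. By (\ref{green}) and (\ref{greenL}),
\[
\log|f-a|=-G_x+O(t),\qquad G_x(y)=L_i+O(t).
\]
The function $\varphi=(g-b)/(f-a)$ is holomorphic and has no zeros in $H$. It satisfies $\log|\varphi|=O(t)$ and $\varphi(y)=-1$. On the hyperbolic disc $H^*=\{G_x\ge t\}$, which contains $y$, the oscillation of $\log\varphi$ is $O(te^{-t})$. Hence $|\varphi+1|\le1/2$ on $H^*$.

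We have
\[
g-a=\varphi\,(f-a)+(b-a),\qquad f-g=(1-\varphi)(f-a)-(b-a).
\]
Where $t\le G_x\le L_i/2$, the term $b-a$ is negligible in both formulas. There
\[
\psi=G_x+O(t),\qquad v=3G_x+O(t).
\]
Where $G_x\ge L_i/2$, we have $v\ge\rho(f)>\tau$. On $\partial H^*$ we have $v=O(t)<\tau$. So $V=H^*\cap\{v\ge\tau\}$ lies in the interior of $H^*$, its boundary is part of $\Gamma$, and $\psi=\tau/3+O(t)$ on $\partial V$.

The function $v$ has at least three logarithmic poles in $V$. They are $x$, $y$, and a zero of $f-g$, which exists in $H^*$ by Rouch\'e's theorem. Therefore the flux of $v$ from $R$ into $V$ is at least
\[
3-(q+1)\,\mu(H)=3-O(\len\partial H).
\]
Multiplying by $1/3-O(t/\tau)$ gives the claim. \qed

Sum this lemma over the transposing holes. There are at most $w$ of them, and their boundaries have total length at most $\Lambda$. By (\ref{jensen}) we get $s\preceq m$. This completes the proofs of Proposition \ref{transineq} and of Theorem \ref{main}.

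\begin{remark}\label{limits}\rm
Let $\lambda_M$ and $\lambda_E$ be the least cardinalities of reduced unique range sets for meromorphic and for entire functions. Theorem \ref{main} and the lower bound of \cite{liyang} give
\[
5\le\lambda_E\le8,\qquad\lambda_E\le\lambda_M\le12.
\]
For five pairs in the meromorphic case, or three pairs in the entire case, the number $\beta-1-k\alpha$ is negative, and our count gives no contradiction. We do not know whether the theorem remains true in those cases. We have not computed a value of $K$.
\end{remark}

\end{document}
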